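\documentclass[11pt]{amsart}

\usepackage[a4paper,hmargin=3.2cm,vmargin=3.3cm]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{mathpazo}
\usepackage{enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Nsf}{\mathsf{N}}
\newcommand{\esf}{\mathsf{e}}
\newcommand{\herm}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\length}{length}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
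Claude\\
Autonomous unpublished manuscript
\end{center}

\thispagestyle{empty}

\vspace*{1cm}
\noindent{\bf\LARGE A short construction of compact complete\\[1mm] null curves in $\C^3$}

\vspace*{1cm}

{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
We give a short proof of a theorem of Alarc\'on and L\'opez: there are complete null curves in $\C^3$ of every finite topological type which extend continuously to an embedded boundary of Hausdorff dimension $1,$ and their boundaries approximate that of any compact null curve. Completeness comes from one explicit deformation, defined on the whole surface by a polynomial in a high power of an Ahlfors function. The period conditions are homogeneous equations in the coefficients of this polynomial, and they are solved by taking more coefficients than equations. No approximation theorem for null curves, gluing, or exposing of boundary points is needed.

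\vspace*{0.1cm}

\noindent{\bf Keywords}\hspace*{0.1cm} Null holomorphic curves, Calabi-Yau problem, Ahlfors function, spinors.

\vspace*{0.1cm}

\noindent{\bf Mathematics Subject Classification (2020)}\hspace*{0.1cm} 53C42, 32H02, 53A10.
}

\section{Introduction}

A holomorphic immersion $X=(X_1,X_2,X_3)$ of an open Riemann surface into $\C^3$ is a {\em null curve} if $dX_1^2+dX_2^2+dX_3^2=0.$ Its real and imaginary parts are conjugate minimal surfaces in $\R^3.$ It is {\em complete} if it maps every divergent path to a path of infinite length.

\begin{definition}
By a compact null curve we mean a continuous map $Y:N\to\C^3$ whose restriction to the interior $N^\circ$ is a null curve, where $N$ is a compact Riemann surface with non-empty smooth boundary.
\end{definition}

After the work of Jorge and Xavier \cite{JX} and Nadirashvili \cite{Na} on the Calabi-Yau problem, complete minimal surfaces which extend continuously to the boundary were constructed by Mart\'in and Nadirashvili \cite{MN} and by Alarc\'on \cite{Al}. The corresponding result for null curves is due to Alarc\'on and L\'opez \cite{AL}, and our purpose is to give a simple proof of it. We write $\delta^H$ for the Hausdorff distance in $\C^3.$

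\begin{quote}
{\bf Main Theorem} (\cite{AL}){\bf.}
{\em Given an open orientable surface $S$ of finite topology, one can find a Riemann surface $\Rcal,$ a relatively compact domain $\Dcal\subset\Rcal$ and a continuous map $X:\overline{\Dcal}\to\C^3$ with these properties:
\begin{itemize}
\item both $\Rcal$ and $\Dcal$ are homeomorphic to $S,$ and no component of $\Rcal-\Dcal$ or of $\Rcal-\overline{\Dcal}$ is relatively compact in $\Rcal,$
\item $X$ is a complete null curve on $\Dcal,$ and it embeds $\overline{\Dcal}-\Dcal$ as a set of Hausdorff dimension $1.$
\end{itemize}
If a compact null curve $Y:N\to\C^3$ and a number $\epsilon>0$ are given, then for $S=N^\circ$ one can also achieve $\delta^H(Y(\partial N),X(\overline{\Dcal}-\Dcal))<\epsilon.$}
\end{quote}

The proof in \cite{AL} rests on a Runge-Mergelyan theorem for null curves. A collar of the boundary is cut into many discs, the curve is deformed first along the cuts and then on each disc, and part of the surface is discarded at every step. A second method was introduced by Alarc\'on and Forstneri\v c \cite{AF2} and refined by them with Drinovec Drnov\v sek and L\'opez \cite{ADFL}. It preserves the conformal structure and yields Jordan boundaries, see \cite[Theorem 1.6]{ADFL} and the comment following it. There one solves Riemann-Hilbert problems on small discs along the boundary and glues the solutions by means of period dominating sprays. The gaps between the discs are treated separately, by Mergelyan approximation of null curves and by exposing boundary points. This is the method of the monograph \cite[Chapters 6 and 7]{AFL} and of the recent paper \cite{AF3}. In \cite{Vr} it is combined with the bound on the Hausdorff dimension, for meromorphic curves.

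Our proof does not subdivide the collar, and it uses none of these tools. We take a holomorphic function $f$ of modulus $1$ on the boundary, and replace the spinor $s$ of the curve by
\begin{equation}\label{eq:idea}
s+\sqrt n\,P(f^n)\,t,
\end{equation}
where $t$ is a suitable meromorphic spinor, $n$ is large, and $P$ is a polynomial whose degree is bounded in terms of the topology. Two observations make this work.
\begin{itemize}
\item The periods vanish when the coefficients of $P$ satisfy a fixed number of {\em homogeneous} equations. So there is a non-zero solution, and we may normalize it.
\item {\em Every} normalized $P$ makes the curve longer by a definite amount, along the whole boundary at once. So we need no further information about the solution.
\end{itemize}

The closest earlier work is \cite[Lemma 3.1]{AF2} and \cite[Lemmas 3.1 and 3.2]{ADFL}. The perturbation of the spinor of a null {\em disc} by a term of size $\sqrt n\,z^n,$ and the integration by parts which computes its effect, are taken from there. Pushing orthogonally to the accumulated displacement is Nadirashvili's idea \cite{Na}. That periods are quadratic in the spinor is well known, and has been exploited for algebraic minimal surfaces, see \cite{KS,Pi}. Generic injectivity of null curves is due to \cite{AF1}; we derive what we need from the classical integral-free formula of Weierstrass. The conditions which give injectivity and dimension $1$ in the limit go back to \cite{MN,Al,AL}. We impose them through Baire's theorem, which was applied to minimal surfaces in \cite{AL2}. What appears to be new is the global deformation \eqref{eq:idea} together with the two observations above. No result of the papers just mentioned is assumed.

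\section{Preliminaries}

We write $\|\cdot\|$ for the Euclidean norm, $\herm{u,v}=\sum_j\overline{u}_jv_j$ for the Hermitian product, $\|\cdot\|_K$ for the maximum norm on a compact set $K,$ and $\imath=\sqrt{-1}.$ Surfaces are connected. Besides the theorems of Baire and Sard, we use three classical facts.
\begin{enumerate}[{\rm ({A}.1)}]
\item On an open Riemann surface, every meromorphic function is a quotient of holomorphic functions without common zeros, and there are holomorphic functions with prescribed finite jets at finitely many points \cite[\S 26]{Fo}.
\item A compact Riemann surface $N$ with non-empty smooth boundary carries a non-constant continuous function $F,$ holomorphic on $N^\circ,$ with $|F|=1$ on $\partial N$ (Ahlfors \cite{Ah}). By reflection $F$ is meromorphic on the double of $N.$ Since $|F|<1$ exactly on $N^\circ,$ it has no critical points on $\partial N.$
\item Fewer than $m$ homogeneous polynomial equations of positive degree in $m$ complex unknowns always have a non-zero solution \cite[Theorem I.7.2]{Ha}.
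\end{enumerate}

\subsection{Riemann surfaces}

\begin{remark}\label{re:data}
Until Subsection \ref{sec:end} we fix an open Riemann surface $\Rcal$ and a holomorphic function $f:\Rcal\to\C$ such that $M=\{|f|\leq1\}$ is non-empty, compact and connected, and $df$ has no zeros on $\partial M=\{|f|=1\}.$
\end{remark}

Then $f$ maps $M$ onto the closed unit disc with finite fibers. Fix a zero $p_0$ of $f,$ points $p_1,\ldots,p_\esf,$ one on each component of $\partial M,$ and a distance function $\dist$ inducing the topology of $M.$ Fix also $a\in(0,1)$ such that $df$ has no zeros on the collar
\[
A=\{a\leq|f|\leq1\}.
\]
Thus $f|_A$ is a finite covering of a closed annulus. We denote by $\Ocal(M)$ the space of functions holomorphic on a neighborhood of $M.$

\begin{lemma}\label{lem:dense}
The functions $f^{-k}\psi,$ with $k\in\mathbb{N}$ and $\psi\in\Ocal(M),$ are uniformly dense in the continuous functions on $\partial M.$
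\end{lemma}

\begin{proof}
Let $\varphi:\partial M\to\C$ be continuous and let $\eta>0.$ For each $\zeta$ in the unit circle, (A.1) gives a function in $\Ocal(M)$ equal to $\varphi$ on $f^{-1}(\zeta).$ By compactness, the circle is covered by finitely many open arcs $I_j$ for which there are $\psi_j\in\Ocal(M)$ with $|\psi_j-\varphi|<\eta$ on $f^{-1}(I_j).$ If $\{\chi_j\}$ is a subordinate partition of unity, then $|\sum_j(\chi_j\circ f)\psi_j-\varphi|<\eta$ on $\partial M.$ Now approximate each $\chi_j$ by a Laurent polynomial.
\end{proof}

The following quantity will replace the intrinsic radius.

\begin{definition}
For a continuous map $X:M\to\C^3$ which is holomorphic on $M^\circ,$ set
\[
\sigma_X(x)=\min_{|f|=x}\Big\|\frac{dX}{df}\Big\|\quad(a\leq x<1),\qquad \rho(X)=\int_a^1\sigma_X(x)\,dx\in[0,\infty].
\]
\end{definition}

The function $\sigma_X$ is continuous, and $\|dX\|\geq\sigma_X(|f|)\,\big|d|f|\big|$ on $A-\partial M.$ Hence, if $a\leq x_1<x_2<1,$ any path $\gamma$ in $M^\circ$ meeting both $\{|f|=x_1\}$ and $\{|f|=x_2\}$ satisfies
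\begin{equation}\label{eq:length}
\length(X\circ\gamma)\geq\int_{x_1}^{x_2}\sigma_X(x)\,dx.
\end{equation}
In particular, if $\rho(X)=\infty$ then $X$ maps divergent paths of $M^\circ$ to paths of infinite length. For $r<1$ the integral $\int_a^r\sigma_X$ depends continuously on $X$ in the maximum norm, by the Cauchy estimates. So $\rho$ is lower semicontinuous.

\subsection{Null curves in $\C^3$}

Let $\Nsf(M)$ be the set of maps $M\to\C^3$ which are restrictions of null curves defined near $M.$ Consider the quadratic map
\[
\pi:\C^2\to\C^3,\qquad\pi(s)=\big(s_1^2-s_2^2,\ \imath(s_1^2+s_2^2),\ 2s_1s_2\big).
\]
It satisfies $\|\pi(s)\|=\sqrt2\,\|s\|^2$ and $\pi(s+t)=\pi(s)+B(s,t)+\pi(t),$ where $B$ is complex bilinear. From $\|t\|^2\leq2\|s+t\|^2+2\|s\|^2$ we get
\begin{equation}\label{eq:lower}
\|\pi(s+t)\|\geq\tfrac12\|\pi(t)\|-\|\pi(s)\|.
\end{equation}

The map $\pi$ identifies the Riemann sphere, with coordinate $s_2/s_1,$ with the conic of null directions. So the direction of $dX,$ for $X\in\Nsf(M),$ defines a holomorphic map $g$ into $\C\cup\{\infty\},$ the {\em Gauss map}. Writing $g=s_2/s_1$ as in (A.1), or taking $s=(0,1)$ if $g\equiv\infty,$ we obtain
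\begin{equation}\label{eq:spinor}
dX=\pi(s)\,\theta,
\end{equation}
where the {\em spinor} $s\in\Ocal(M)^2$ and the holomorphic $1$-form $\theta$ have no zeros. Conversely, for any such $s$ and $\theta,$ if $\pi(s)\theta$ has no periods on $M$ then its primitives belong to $\Nsf(M).$

\section{Completeness Lemma}

\begin{lemma}\label{lem:CL}
There is a constant $\kappa>0,$ depending only on the topology of $M,$ with the following property. If $X,Y\in\Nsf(M)$ agree at $p_1,\ldots,p_\esf$ and $\delta>0,$ then there exists $\hat X\in\Nsf(M)$ such that
\begin{enumerate}
\item[{\rm (\ref{lem:CL}.a)}] $\hat X$ and $Y$ agree at $p_1,\ldots,p_\esf,$
\item[{\rm (\ref{lem:CL}.b)}] $\|\hat X-Y\|_M^2\leq\|X-Y\|_M^2+3\delta^2,$ and
\item[{\rm (\ref{lem:CL}.c)}] $\rho(\hat X)\geq\rho(X)+\kappa\delta.$
\end{enumerate}
\end{lemma}

The gain is linear in $\delta$ and the cost is quadratic, because we push the boundary in a null direction almost orthogonal to $X-Y.$ In general there are two orthogonal null directions, and they may be interchanged on going around a boundary curve. This is the reason for the points $p_i$: where $X-Y$ vanishes, any direction will do.

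\subsection{Proof of Lemma \ref{lem:CL}}

Let $\gamma_1,\ldots,\gamma_\ell$ be a list of smooth paths in $M$ consisting of a basis of loops for $H_1(M,\mathbb{Z})$ and of one path from $p_0$ to each of $p_1,\ldots,p_\esf.$ Put $m=6\ell+1$ and
\[
\Pcal=\Big\{P(w)=\sum_{j=1}^mc_jw^j\ \Big|\ c_j\in\C,\ \sum_{j=1}^m|c_j|=1\Big\},\qquad\mu_P(y)=\min_{|w|=y}|P(w)|^2.
\]
Every $P\in\Pcal$ satisfies $|P(w)|\leq|w|$ for $|w|\leq1,$ and $\mu_P(y)>0$ for all but finitely many $y.$ Since $\Pcal$ is compact and $\mu_P(y)$ is continuous in $(P,y),$
\begin{equation}\label{eq:kappa}
\kappa:=\frac13\min_{P\in\Pcal}\int_0^1\mu_P(y)\,dy>0.
\end{equation}

Write $dX=\pi(s)\theta$ as in \eqref{eq:spinor} and set $E=X-Y.$ We first choose the direction of the deformation.

\begin{claim}\label{cl:direction}
There are $k\in\mathbb{N}$ and $t\in f^{-k}\Ocal(M)^2$ such that, with $v=\pi(t)\,f\theta/df,$ the following hold at every point of $\partial M$:
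\begin{enumerate}[{\rm ({B}.1)}]
\item $s$ and $t$ are linearly independent,
\item $\delta<\|v\|<2\delta,$ and
\item $|\herm{E,v}|<\delta^2.$
\end{enumerate}
\end{claim}

\begin{proof}
These conditions are open, so by Lemma \ref{lem:dense} a continuous $t:\partial M\to\C^2$ satisfying them is enough. It even suffices to have (B.1) and
\begin{equation}\label{eq:angle}
|\herm{E,\pi(t)}|<\frac\delta2\,\|\pi(t)\|,
\end{equation}
for we may then multiply $t$ by a positive function to make $\|v\|=3\delta/2.$

Parameterize the $i$-th boundary curve by $[0,1],$ with both endpoints at $p_i.$ We look for $t$ of the form $t=(-\overline{s}_2,\overline{s}_1)+\tau s,$ with $\tau:[0,1]\to\C$ continuous. Then (B.1) holds, and
\[
\|\pi(t)\|=\sqrt2\,\|s\|^2(1+|\tau|^2),\qquad\herm{E,\pi(t)}=b_2\tau^2+b_1\tau+b_0,
\]
where $b_0,b_1,b_2$ are continuous functions independent of $\tau.$ Let $\eta=\frac\delta2\min_{\partial M}\|s\|^2.$ Functions without zeros are dense among continuous functions $[0,1]\to\C.$ So we can choose first $\tilde b_2$ and then $\tilde b_0,$ continuous and within $\eta$ of $b_2$ and $b_0,$ such that $\tilde b_2$ and $b_1^2-4\tilde b_2\tilde b_0$ have no zeros. The quadratic formula now gives a continuous solution $\tau$ of $\tilde b_2\tau^2+b_1\tau+\tilde b_0=0.$ For this $\tau$ we have $|\herm{E,\pi(t)}|\leq\eta(1+|\tau|^2),$ which implies \eqref{eq:angle}.

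Since $E(p_i)=0,$ we have $\|E\|<\delta/2$ near $0$ and $1,$ and there \eqref{eq:angle} holds whatever the value of $\tau.$ Cut $\tau$ off in that region so that $\tau(0)=\tau(1)=0.$ Then $t$ is continuous on the closed curve.
\end{proof}

Both $t$ and $v$ are holomorphic near $A.$ Fix $r_0\in(a,1)$ such that (B.1) and (B.2) hold on $\{r_0\leq|f|\leq1\}.$ Below, $C$ denotes constants depending only on the data chosen so far.

Next we close the periods. For $n>k$ and $P(w)=\sum_{j=1}^mc_jw^j,$ the map $P(f^n)t$ belongs to $\Ocal(M)^2.$ The conditions
\begin{equation}\label{eq:periods}
\int_{\gamma_j}B\big(s,P(f^n)t\big)\,\theta=0,\qquad\int_{\gamma_j}\pi\big(P(f^n)t\big)\,\theta=0,\qquad j=1,\ldots,\ell,
\end{equation}
are $3\ell$ linear and $3\ell$ quadratic homogeneous equations in $c_1,\ldots,c_m.$ By (A.3) they have a solution $P_n\in\Pcal.$ Set
\[
h_n=\sqrt n\,P_n(f^n),\qquad X_n(p)=X(p_0)+\int_{p_0}^p\pi(s+h_nt)\,\theta.
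\]
By \eqref{eq:periods}, $X_n$ is well defined on $M$ and agrees with $X$ at $p_1,\ldots,p_\esf.$

Since $\|h_nt\|\leq C\sqrt n\,|f|^{n-k}$ on $M,$ we have $h_nt\to0$ and $X_n\to X$ uniformly on compact subsets of $M^\circ.$ So for large $n$ the spinor $s+h_nt$ has no zeros on $\{|f|\leq r_0\}.$ It has none on the rest of $M,$ by (B.1). Hence $X_n\in\Nsf(M)$ and $X_n$ satisfies (\ref{lem:CL}.a). The next two claims show that $\hat X=X_n$ proves the lemma when $n$ is large.

\begin{claim}\label{cl:position}
$\limsup_{n\to\infty}\|X_n-Y\|_M^2\leq\|E\|_M^2+2\delta^2.$
\end{claim}

\begin{proof}
The polynomial $Q_n(w)=\int_0^wP_n(z)^2\,dz/z$ satisfies $|Q_n(w)|\leq|w|^2/2$ for $|w|\leq1,$ and $\pi(h_nt)\theta=v\,d\big(Q_n(f^n)\big).$ Therefore the map $R_n=X_n-X-Q_n(f^n)v$ satisfies
\[
dR_n=h_nB(s,t)\theta-Q_n(f^n)\,dv,\qquad\|dR_n\|\leq C\sqrt n\,|f|^n|df|\quad\text{on }A.
\]
Also $R_n\to0$ uniformly on $\{|f|=a\}.$ Each point of $\partial M$ is joined to this set by the lift under $f$ of a radial segment, along which $R_n$ varies by at most $C\sqrt n\int_a^1x^ndx\leq C/\sqrt n.$ So $R_n\to0$ uniformly on $\partial M.$ There $X_n-Y=E+Q_n(f^n)v+R_n,$ and (B.2) and (B.3) give
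\[
\|E+Q_n(f^n)v\|^2\leq\|E\|^2+|\herm{E,v}|+\tfrac14\|v\|^2\leq\|E\|_M^2+2\delta^2.
\]
The maximum principle finishes the proof.
\end{proof}

\begin{claim}\label{cl:radius}
$\liminf_{n\to\infty}\rho(X_n)\geq\rho(X)+\frac32\kappa\delta.$
\end{claim}

\begin{proof}
By \eqref{eq:lower},
\[
\Big\|\frac{dX_n}{df}\Big\|\geq\frac{|h_n|^2\,\|v\|}{2|f|}-\Big\|\frac{dX}{df}\Big\|\quad\text{on }A.
\]
Using (B.2) and $1/x\geq x^{n-1},$ we get $\sigma_{X_n}(x)\geq\frac\delta2\,nx^{n-1}\mu_{P_n}(x^n)-C$ for $r_0\leq x<1.$ Let $r\in(r_0,1).$ The substitution $y=x^n,$ together with \eqref{eq:kappa} and $\mu_{P_n}\leq1,$ yields
\[
\int_r^1\sigma_{X_n}\geq\frac\delta2\int_{r^n}^1\mu_{P_n}(y)\,dy-C(1-r)\geq\frac\delta2(3\kappa-r^n)-C(1-r).
\]
On $[a,r]$ we have $\sigma_{X_n}\to\sigma_X$ uniformly. Thus
\[
\liminf_{n\to\infty}\rho(X_n)\geq\int_a^r\sigma_X+\tfrac32\kappa\delta-C(1-r),
\]
and it remains to let $r\to1.$
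\end{proof}

As $\rho(X)$ is finite, (\ref{lem:CL}.b) and (\ref{lem:CL}.c) hold for large $n.$ Lemma \ref{lem:CL} is proved.

\section{Main Lemma}

We now iterate Lemma \ref{lem:CL} finitely many times and put the result in general position.

\begin{lemma}\label{lem:ML}
For every $Y\in\Nsf(M)$ and $\lambda>0$ there exists $X\in\Nsf(M)$ such that
\begin{enumerate}
\item[{\rm (\ref{lem:ML}.a)}] $\|X-Y\|_M<1/\lambda,$
\item[{\rm (\ref{lem:ML}.b)}] $\rho(X)>\lambda,$ and
\item[{\rm (\ref{lem:ML}.c)}] $X(p)\neq X(q)$ whenever $p,q\in M$ and $\dist(p,q)\geq1/\lambda.$
\end{enumerate}
\end{lemma}

For the last item we keep the Gauss map fixed, which makes the problem linear.

\subsection{Proof of Lemma \ref{lem:ML}}

Starting from $X=Y,$ apply Lemma \ref{lem:CL} $k$ times, always with the same $Y$ and with $\delta=1/(2\lambda\sqrt k).$ The resulting $X\in\Nsf(M)$ satisfies
\[
\|X-Y\|_M^2\leq\frac3{4\lambda^2},\qquad\rho(X)\geq\frac{\kappa\sqrt k}{2\lambda}.
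\]
For large $k$ this gives (\ref{lem:ML}.a), (\ref{lem:ML}.b) and $\rho(X)>\diam X(M).$

The Gauss map $g$ of $X$ is then non-constant. Otherwise $X$ would be a local biholomorphism into a complex line. The lift from $p_0$ of a ray in that line issuing from $X(p_0)$ would reach $\partial M,$ as $M$ is compact, and \eqref{eq:length} would give $\rho(X)\leq\diam X(M).$

Let $\Vcal$ be the vector space of all $Z\in\Ocal(M)^3$ such that $dZ=h\,dX$ for some $h\in\Ocal(M).$

\begin{claim}\label{cl:separate}
Given distinct $p,q\in M$ and $b\in\C^3,$ there is $Z\in\Vcal$ with $Z(p)=b$ and $Z(q)=0.$
\end{claim}

\begin{proof}
Let primes denote $d/dg$ and put $u=\pi(1,g),$ so that $u'''=0.$ For $H$ meromorphic near $M,$ consider Weierstrass' expression
\[
L(H)=H''u-H'u'+Hu'',\qquad\text{for which}\qquad dL(H)=H'''u\,dg.
\]
The constants $L(1)=(-2,2\imath,0),$ $L(g)=(0,0,-2)$ and $L(g^2)=(2,2\imath,0)$ span $\C^3.$ So $L(G)=b$ for some polynomial $G$ in $g.$

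The map $\chi\mapsto L(\chi G)$ is a linear differential operator with meromorphic coefficients. Let $\Sigma\subset M$ be the finite set consisting of $p,$ $q,$ the poles of $g$ and the zeros of $dg$; the coefficients are holomorphic on $M-\Sigma.$ By (A.1), choose $\chi\in\Ocal(M)$ such that $\chi-1$ vanishes to high order at $p$ and $\chi$ vanishes to high order on $\Sigma-\{p\}.$ If the orders are large enough, then
\[
Z=L(\chi G)=b+L\big((\chi-1)G\big)
\]
has no poles on $M,$ $Z(p)=b$ and $Z(q)=0.$ Finally, $dZ$ and $dX$ are both multiples of $u,$ so $dZ=h\,dX$ with $h$ meromorphic. Since $dX$ has no zeros, $h\in\Ocal(M).$
\end{proof}

The set $\Delta=\{(p,q)\in M\times M\,|\,\dist(p,q)\geq1/\lambda\}$ is compact. By the claim there are a finite dimensional subspace $V\subset\Vcal$ and an open neighborhood $\Omega$ of $\Delta$ in $\Rcal\times\Rcal$ such that $Z\mapsto Z(p)-Z(q)$ maps $V$ onto $\C^3$ for all $(p,q)\in\Omega.$ Consequently
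\[
\{(p,q,Z)\in\Omega\times V\ |\ (X+Z)(p)=(X+Z)(q)\}
\]
is empty or a complex manifold of dimension $\dim V-1,$ and its projection to $V$ has measure zero. Take a small $Z\in V$ outside this projection. Then $X+Z$ satisfies (\ref{lem:ML}.c). It belongs to $\Nsf(M)$ because $d(X+Z)=(1+h)\,dX$ with $h$ small, and it still satisfies the open conditions (\ref{lem:ML}.a) and (\ref{lem:ML}.b). This proves Lemma \ref{lem:ML}.

\section{Main Theorem}

The Main Theorem will be deduced from the following result, in which $M$ is still as in Remark \ref{re:data}.

\begin{theorem}\label{th:fun}
For every $Y\in\Nsf(M)$ and $\epsilon>0$ there is a continuous map $X:M\to\C^3$ such that
\begin{enumerate}
\item[{\rm (\ref{th:fun}.a)}] $\|X-Y\|_M<\epsilon,$
\item[{\rm (\ref{th:fun}.b)}] $X|_{M^\circ}$ is a complete null curve,
\item[{\rm (\ref{th:fun}.c)}] $X$ is a topological embedding, and
\item[{\rm (\ref{th:fun}.d)}] $X(\partial M)$ has Hausdorff dimension $1.$
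\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{th:fun}}

Let $\Xcal$ be the closure of $\Nsf(M)$ in the Banach space of continuous maps $M\to\C^3.$ Its elements are holomorphic on $M^\circ$ and satisfy $\sum_jdX_j^2=0$ there. For $k\geq1$ let $\Ucal_k$ be the set of $X\in\Xcal$ such that
\begin{enumerate}[{\rm (1$_k$)}]
\item $dX$ has no zeros on $\{|f|\leq1-1/k\},$
\item $\rho(X)>k,$
\item $X(p)\neq X(q)$ whenever $\dist(p,q)\geq1/k,$ and
\item $X(\partial M)$ is covered by finitely many open balls whose radii satisfy $\sum_jr_j^{1+1/k}<1/k.$
\end{enumerate}

The set $\Ucal_k$ is open: use the Cauchy estimates for (1$_k$), lower semicontinuity for (2$_k$), and compactness for (3$_k$) and (4$_k$). Every $X\in\Nsf(M)$ satisfies (1$_k$). It also satisfies (4$_k$), because $X(\partial M)$ has finite length and so is covered by $O(n)$ balls of radius $1/n.$ Hence Lemma \ref{lem:ML}, with $\lambda\geq k$ arbitrarily large, shows that $\Ucal_k$ is dense in $\Xcal.$

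By Baire's theorem some $X\in\bigcap_k\Ucal_k$ satisfies (\ref{th:fun}.a). It is an immersion on $M^\circ$ and $\rho(X)=\infty,$ so \eqref{eq:length} gives (\ref{th:fun}.b). It is injective on the compact set $M,$ which gives (\ref{th:fun}.c). If $\alpha>1$ and $1+1/k\leq\alpha,$ the radii in (4$_k$) satisfy $\sum_jr_j^\alpha<1/k.$ So $X(\partial M)$ has zero $\alpha$-dimensional Hausdorff measure for all $\alpha>1.$ It contains a Jordan curve, so its dimension is exactly $1.$ The theorem is proved.

\subsection{Proof of the Main Theorem}\label{sec:end}

Any $S$ as in the statement is homeomorphic to the interior of a smooth compact surface $N$ made of a disc and finitely many untwisted bands. Letting the bands overlap, we get an immersion $\xi:N\to\C.$ With the complex structure induced by $\xi,$ the map $(\xi,\imath\xi,0)$ is a compact null curve. So it is enough to prove the last assertion of the Main Theorem.

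Let $Y:N\to\C^3$ be a compact null curve, let $\epsilon>0,$ and take $F$ as in (A.2). For $r_1<1$ close to $1,$ the function $F$ is a covering over $\{r_1\leq|w|\leq1\}.$ Thus $\{r_1\leq|F|\leq1\}$ is homeomorphic to $\partial N\times[r_1,1],$ with $|F|$ as second coordinate. For $r\in(r_1,1)$ put
\[
\Rcal=N^\circ,\qquad f=F/r,\qquad\Dcal=\{|F|<r\},\qquad M=\overline{\Dcal}=\{|f|\leq1\}.
\]
The product structure shows that $\Dcal$ is homeomorphic to $\Rcal.$ It also identifies $\Rcal-\Dcal$ with $\partial N\times[r,1)$ and $\Rcal-\overline{\Dcal}$ with $\partial N\times(r,1),$ so neither has a component which is relatively compact in $\Rcal.$ By uniform continuity of $Y$ we may fix $r$ so that $\delta^H(Y(\partial N),Y(\partial M))<\epsilon/2.$

Now $\Rcal$ and $f$ are as in Remark \ref{re:data}, $\overline{\Dcal}-\Dcal=\partial M,$ and $Y|_M\in\Nsf(M).$ Theorem \ref{th:fun}, applied to $Y|_M$ and $\epsilon/2,$ gives a map $X$ with all the required properties. \qed

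\begin{remark}
The proof recovers the refinements known from \cite{ADFL}: the curve is embedded, it is bounded by Jordan curves, and in the existence statement its conformal type may be that of any $N$ as in {\rm (A.2)}. For the last point, let $\Rcal$ be the double of $N$ minus the poles of $F$ and take $f=F,$ so that $M=N.$ Every open Riemann surface has a holomorphic function $\xi$ without critical points \cite{GN}, and Theorem \ref{th:fun} applies to $Y=(\xi,\imath\xi,0).$
\end{remark}

\end{document}
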